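# A short proof of the Baumann–Kamnitzer–Tingley theorem on affine MV polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumann, Kamnitzer and Tingley proved that, in symmetric affine type, the decorated Harder–Narasimhan polytopes of general preprojective modules parametrize the crystal $B(-\infty)$ and are characterized by their 2-faces. We give a short proof. It uses no tilting theory, reflection functors or crystal operators. The modules responsible for the decorations are found by counting irreducible components.

## 1. Introduction

### 1.1 Previous work, and what is new

The main theorem of [BKT] extends to symmetric affine type the finite-type results of Kamnitzer [Ka] and Baumann–Kamnitzer [BK]. Its proof uses the tilting theory of Buan–Iyama–Reiten–Scott, the action of reflection functors on irreducible components, and Cellini and Papi's description of biconvex sets. It also needs explicit families of modules of imaginary dimension, and a "Hall functor" built by two interlocking approximation procedures.

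Two other constructions of these polytopes are known, and both also cover non-symmetric types. Tingley and Webster [TW] use categorification by KLR algebras, and Muthiah and Tingley [MT2] use affine PBW bases. Their identification with the preprojective polytopes goes through the theorem of [BKT].

We reprove the main theorem of [BKT], together with the other four theorems of its introduction, without quoting any result of these papers. The statements are known. What is new is the proof, which makes two simplifications.

1. **Counting replaces the construction of the imaginary modules** (§4). For each cone $F$ of the spherical Weyl fan, a quotient of two Kostant partition functions shows that there are exactly $\dim F$ imaginary indecomposable components in each degree $n\delta$. This treats all chambers at once, so nothing has to be transported from the dominant chamber.
2. **One recursion replaces both the tilting equivalences and the Hall functor** (§2). It treats faces of finite and affine type together.

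Several ideas are borrowed, and are proved here in full. Lemma 3.2, Corollary 3.3, the use of Crawley-Boevey's formula on stable modules, the $A_2$ computation and the final wall-crossing argument are adapted from [BKT]. Local models like Proposition 2.1 are known in the theory of 2-Calabi–Yau algebras [BGV]. The isotropic complement that shortens its proof comes from Crawley-Boevey's étale slice [CB2, §§2, 4]. Root systems of faces, and a count similar to ours, appear for KLR algebras in [TW, §3].

### 1.2 Notation

Fix an extended Dynkin graph of type ADE, with vertex set $I$ of size $r+1$. Its symmetric form on $\mathbb ZI$ is positive semidefinite with radical $\mathbb Z\delta$. The root system $\Phi$ consists of the nonzero $\nu\in\mathbb ZI$ with $(\nu,\nu)\le2$. Put $\Delta=\Phi_+^{\rm re}\cup\{\delta\}$, and let $\operatorname{ht}$ denote the height.

Modulo $\delta$, the real roots form a finite root system $\Phi^s$. Its Weyl fan lies in $\mathfrak t=\{\theta\in(\mathbb RI)^*:\theta(\delta)=0\}$. A *cone* means a relatively open cone of this fan. *Chambers* and *walls* are the cones of dimension $r$ and $r-1$. The rays are spanned by the set $\Gamma$ of chamber coweights. For a cone $F$, the set $\Gamma_F=\Gamma\cap\overline F$ has $\dim F$ elements.

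For $\theta\in(\mathbb RI)^*$, put $\Phi_\theta^+=\Phi_+\cap\ker\theta$. The *rank* of $\theta$ is the dimension of the span of $\Phi_\theta^+$. Let $\Sigma_\theta$ be the set of real roots in $\Phi_\theta^+$ that are not sums of two or more elements of $\Phi_\theta^+$. It has the following standard description.

- If $\theta(\delta)\ne0$, it is a basis of the finite root system $\Phi\cap\ker\theta$.
- If $\theta$ lies in a cone $F$, choose an extending vertex, so that $\Phi^{\rm re}=\Phi^s+\mathbb Z\delta$. The subsystem $\Phi^s\cap\ker\theta$ has rank $r-\dim F$. Each of its irreducible components contributes its simple roots, and $\delta$ minus its highest root. So the graph of $\Sigma_\theta$ is a disjoint union of extended Dynkin graphs, each with null root $\delta$.

Let $K$ be algebraically closed of characteristic $0$. A *module* is a finite-dimensional nilpotent module over the preprojective algebra $\Lambda$ of the graph. We write $[T]$ for the dimension vector of $T$, and $\theta(T)=\theta([T])$. Modules of dimension vector $\nu$ form Lusztig's variety $\Lambda(\nu)$, acted on by $G(\nu)=\prod_i GL_{\nu_i}$. A *component* is an irreducible component of some $\Lambda(\nu)$.

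Let $\operatorname{Pol}(T)$ be the convex hull of the $[X]$, for submodules $X\subseteq T$. Having a submodule of a given dimension vector is a closed condition, since Grassmannians are projective. Hence $\operatorname{Pol}(T)$ is constant for $T$ general in a component.

Call a submodule a *$\theta$-maximizer* if it maximizes $\theta$. Since $\theta(X+Y)+\theta(X\cap Y)=\theta(X)+\theta(Y)$, there is a smallest maximizer $T_\theta^{\min}$ and a largest one $T_\theta^{\max}$. Their quotient
$$T_\theta=T_\theta^{\max}/T_\theta^{\min}$$
lies in the category $\mathscr R_\theta$ of *semistable* modules: those $M$ with $\theta(M)=0$ and $\theta(X)\le0$ for all $X\subseteq M$.

For $\theta$ in a cone $F$, these objects depend only on $F$ (Lemma 3.1), and we write $T_F$ and $\mathscr R_F$. For $\gamma\in\Gamma$, a *$\gamma$-core* is a module that lies in $\mathscr R_\theta$ for all $\theta\in\mathfrak t$ near $\gamma$.

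### 1.3 Quoted results

Besides standard facts on roots, varieties and King's stability [Ki], we use three theorems. They hold for every graph without loops, and [BKT] uses all three as well.

- **(L)** [Lu, §12]. The variety $\Lambda(\nu)$ has pure dimension $\dim G(\nu)-\frac12(\nu,\nu)$.
- **(KS)** [KS]. There is a canonical weight-preserving bijection $b\mapsto\Lambda_b$ from $B(-\infty)$ to the set of components. So the components are counted by $\prod_{\alpha\in\Phi_+}(1-t^\alpha)^{-m_\alpha}$, where $m_\alpha$ is the root multiplicity. For our graph, $m_\alpha=1$ for real $\alpha$, and $m_{n\delta}=r$.
- **(CS)** [CS, Theorems 1.1, 1.2]. Every component is $\overline{Z_1\oplus\dots\oplus Z_k}$ for a unique multiset of components $Z_i$ with indecomposable general point. The closure of a direct sum of components $Z_i$ is a component if and only if, for all $i\ne j$, $\operatorname{Ext}^1$ vanishes at some point of $Z_i\times Z_j$.

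### 1.4 The theorems

**Theorem A** ([BKT, Theorems 1.1, 1.2 and §7.5]). *Let $n\ge1$ and let $C$ be a chamber.*

*(a) For each $\gamma\in\Gamma$, there is a unique component $I(\gamma,n)$ of $\Lambda(n\delta)$ whose general point is an indecomposable $\gamma$-core.*

*(b) Exactly $r$ components of $\Lambda(n\delta)$ have as general point an indecomposable object of $\mathscr R_C$. They are the $I(\gamma,n)$ with $\gamma\in\Gamma_C$.*

*(c) Let $T$ be general in $\Lambda_b$ and let $\gamma\in\Gamma_C$. Let $\lambda_\gamma$ be the partition with one part $n$ for each indecomposable summand of $T_C$ in $I(\gamma,n)$. Then $\lambda_\gamma$ does not depend on $C$.*

For a polytope $P$, let $P_\theta$ be the face on which $\theta$ is maximal. A *decorated polytope* is a lattice polytope $P\subset\mathbb RI$ with lowest vertex $0$, together with partitions $(\lambda_\gamma)_{\gamma\in\Gamma}$, such that:

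- all edges are parallel to roots (equivalently, the normal fan coarsens the affine Weyl fan);
- for $\theta$ in a chamber $C$, the face $P_\theta$ is a translate of $[0,\sum_{\gamma\in\Gamma_C}|\lambda_\gamma|\delta]$.

Let $\widetilde{\operatorname{Pol}}(b)$ be $\operatorname{Pol}(T)$, for $T$ general in $\Lambda_b$, together with the partitions of Theorem A(c).

Let $\mathcal{MV}$ be the set of decorated polytopes that satisfy the following condition on each possibly degenerate 2-face, that is, for each $\theta$ of rank two. Write $\Sigma_\theta=\{\beta_0,\beta_1\}$.

- **Type $A_1\times A_1$.** There is no condition; $P_\theta$ is automatically a parallelogram.
- **Type $A_2$.** Let the two sides of $P_\theta$, read upwards, have edges $a_1\beta_0,\ a_2(\beta_0+\beta_1),\ a_3\beta_1$ and $a_1'\beta_1,\ a_2'(\beta_0+\beta_1),\ a_3'\beta_0$. We require $a_2'=\min(a_1,a_3)$.
- **Type $\widetilde A_1$.** Here $\theta$ lies in a wall $F$ between chambers $C'$ and $C''$, with $\Gamma_{C'}=\Gamma_F\cup\{\gamma'\}$ and $\Gamma_{C''}=\Gamma_F\cup\{\gamma''\}$. Shorten both $\delta$-edges of $P_\theta$ by $\sum_{\gamma\in\Gamma_F}|\lambda_\gamma|\delta$, and decorate them with $\lambda_{\gamma'}$ and $\lambda_{\gamma''}$. We require the result to be a translate of a polygon $\widetilde{\operatorname{Pol}}(b')$ for the graph $\widetilde A_1$ with simple roots $\beta_0,\beta_1$.

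This is the definition in [BKT]. The explicit description of the $\widetilde A_1$ polygons is a separate result [BDKT, MT1], which we neither use nor reprove.

**Theorem B** (the main theorem, [BKT, Theorem 1.4]). *The map $\widetilde{\operatorname{Pol}}$ is a bijection from $B(-\infty)$ onto $\mathcal{MV}$.*

Theorem 1.3 of [BKT] is the $\widetilde A_1$ case of §5. Their Theorem 1.5, on Lusztig data, is Theorem C in §6.

## 2. The local model

### 2.1 A self-dual complex

In this subsection the graph is arbitrary and may have loops. Its double quiver has arrows $a:s(a)\to t(a)$, an involution $a\mapsto\bar a$, and signs $\varepsilon(\bar a)=-\varepsilon(a)$. For $I$-graded spaces $M,N$, put
$$A^0(M,N)=A^2(M,N)=\bigoplus_i\operatorname{Hom}_K(M_i,N_i),\qquad A^1(M,N)=\bigoplus_a\operatorname{Hom}_K(M_{s(a)},N_{t(a)}).$$
Elements of $A^0$ compose with everything in the obvious way. For composable $y,z\in A^1$, define $yz\in A^2$ by
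$$(yz)_i=\sum_{s(a)=i}\varepsilon(a)\,y_{\bar a}z_a .$$
The pairing $\omega(y,z)=\operatorname{tr}(yz)$ between $A^1(N,M)$ and $A^1(M,N)$ is perfect and antisymmetric.

A module is a graded space $M$ with a nilpotent $x_M\in A^1(M,M)$ such that $x_M^2=0$. For two modules, $A^\bullet(M,N)$ is a complex with
$$\partial f=x_Nf-fx_M\quad(f\in A^0),\qquad \partial z=x_Nz+zx_M\quad(z\in A^1).$$
Its $H^0$ is $\operatorname{Hom}(M,N)$. Writing extensions as block triangular matrices shows that its $H^1$ is $\operatorname{Ext}^1(M,N)$.

For $f\in A^0(N,M)$ and $z\in A^1(M,N)$, we have $\omega(\partial f,z)=-\operatorname{tr}(f\,\partial z)$. Hence
$$\ker\bigl(\partial|_{A^1(M,N)}\bigr)=\bigl(\partial A^0(N,M)\bigr)^\perp,\qquad \partial A^1(M,N)=\operatorname{Hom}(N,M)^\perp.\tag{1}$$
Taking the Euler characteristic gives Crawley-Boevey's formula [CB1]:
$$\dim\operatorname{Hom}(M,N)+\dim\operatorname{Hom}(N,M)-\dim\operatorname{Ext}^1(M,N)=([M],[N]).\tag{2}$$

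### 2.2 The functor

Let $(S_j)_{j\in J}$ be finitely many modules with $\operatorname{End}(S_j)=K$ and $\operatorname{Hom}(S_j,S_k)=0$ for $j\neq k$. Let $\mathscr S$ be the full subcategory of their iterated extensions.

Let $\Lambda'$ be the preprojective algebra whose double quiver has vertex set $J$ and $\dim\operatorname{Ext}^1(S_j,S_k)$ arrows from $j$ to $k$. Denote its simple nilpotent modules by $K_j$. By (2), the map $\iota:\mathbb ZJ\to\mathbb ZI$, $[K_j]\mapsto[S_j]$, preserves the bilinear forms.

**Proposition 2.1.** *There is an exact, fully faithful functor $\mathscr H$ from $\Lambda'$-modules to $\Lambda$-modules, with essential image $\mathscr S$ and $\mathscr H(K_j)=S_j$. It is given by morphisms of varieties $\Lambda'(m)\to\Lambda(\iota m)$.*

*Proof.* Put $S=\bigoplus S_j$ and $A^\bullet=A^\bullet(S,S)$. "Homogeneous" refers to the decomposition $A^\bullet=\bigoplus_{j,k}A^\bullet(S_j,S_k)$.

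*Step 1: a splitting.* Let $B=\partial A^0$. By (1), the space of 1-cocycles is $B^\perp$. Choose a homogeneous $H$ with $B^\perp=B\oplus H$. Then $H\cong\operatorname{Ext}^1(S,S)$ is symplectic, and $B$ is Lagrangian in $H^\perp$.

Choose a homogeneous Lagrangian complement $W$ to $B$ in $H^\perp$. To get one, take any homogeneous complement $W_0$, define $\phi:W_0\to B$ by $\omega(\phi w,w')=\omega(w,w')$ for all $w'\in W_0$, and set $W=(1-\frac12\phi)W_0$. Then
$$\omega(W,H\oplus W)=0,\qquad \partial:W\xrightarrow{\ \sim\ }\partial A^1=\operatorname{End}(S)^\perp.\tag{3}$$

Choose a homogeneous symplectic basis $(\xi_b)$ of $H$, indexed by the arrows of $\Lambda'$. Thus $\xi_b\in A^1(S_{s(b)},S_{t(b)})$, $\omega(\xi_{\bar b},\xi_b)=\varepsilon(b)$, and all other pairings vanish. Finally, fix elements $o_j\in A^2(S_j,S_j)$ of trace $1$.

*Step 2: the recursion.* For each path $p$ of length at least $2$ in the double quiver of $\Lambda'$, define $u_p\in A^2(S_{s(p)},S_{t(p)})$ and $\xi_p\in W$ by induction on the length:
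$$u_p=\sum_{p=p'p''}\xi_{p'}\xi_{p''},\qquad \partial\xi_p=\operatorname{tr}(u_p)\,o_{s(p)}-u_p.\tag{4}$$
The sum runs over factorizations into two nontrivial paths. The last expression is orthogonal to $\operatorname{End}(S)=\bigoplus K\operatorname{id}_{S_j}$. So by (3), $\xi_p$ exists, is unique, and lies in $A^1(S_{s(p)},S_{t(p)})$.

If $p$ has length at least $3$, each term of $u_p$ has a factor in $W$, so $\operatorname{tr}u_p=0$ by (3). Therefore $\operatorname{tr}u_p=\varepsilon(b)$ if $p=\bar bb$, and $\operatorname{tr}u_p=0$ for every other $p$.

For a $\Lambda'$-module $(V,v)$, put
$$\mathscr H(V)=\bigoplus_jS_j\otimes V_j,\qquad x=x_S\otimes1+\sum_{|p|\ge1}\xi_p\otimes v_p .$$
Paths of length at least $\dim V$ act by zero, so $x$ is polynomial in $v$. Since $\partial\xi_b=0$ for each arrow $b$,
$$x^2=\sum_{|p|\ge2}(\partial\xi_p+u_p)\otimes v_p=\sum_b\varepsilon(b)\,o_{s(b)}\otimes v_{\bar b}v_b=\sum_jo_j\otimes(v^2)_j=0 .$$
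Setting $\mathscr H(f)=1\otimes f$ gives an exact functor with $\mathscr H(K_j)=S_j$. Its values therefore lie in $\mathscr S$, and in particular are nilpotent.

*Step 3: equivalence.* The extension of $K_j$ by $K_k$ given by scalars $(v_b)_{b:j\to k}$ is sent to the extension with cocycle $\sum v_b\xi_b$. So on pairs of simple modules, $\mathscr H$ is bijective on $\operatorname{Hom}$ and injective on $\operatorname{Ext}^1$. This property passes to all pairs by induction on length, using the four lemma on the six-term $\operatorname{Hom}$–$\operatorname{Ext}^1$ sequences.

Formula (2), applied to both algebras, now shows that $\operatorname{Ext}^1(V,V')$ and $\operatorname{Ext}^1(\mathscr HV,\mathscr HV')$ have the same dimension. So $\mathscr H$ is bijective on $\operatorname{Ext}^1$, and its essential image is closed under extensions. ∎

In particular, $\mathscr S$ meets each $\Lambda(\nu)$ in a constructible set.

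**Corollary 2.2.** *(a) Suppose $\operatorname{Ext}^1(S_j,S_j)=0$ for all $j$. Then $\mathscr H$ induces a bijection from the components for $\Lambda'$ to the components for $\Lambda$ with general point in $\mathscr S$. That general point is isomorphic to $\mathscr H(V)$ with $V$ general.*

*(b) Suppose $\operatorname{End}(X)=K$ and $[X]\in\mathbb Z\delta$. Then the general point of a nonzero component is not an iterated extension of copies of $X$.*

*Proof.* Let $U\subseteq\Lambda'(m)$ be irreducible, locally closed and $G(m)$-stable. Put $\nu=\iota m$, and let $\widetilde U$ be the image of the map $G(\nu)\times U\to\Lambda(\nu)$, $(g,V)\mapsto g\cdot\mathscr H(V)$. It is irreducible and constructible. By full faithfulness the nonempty fibres are free $G(m)$-orbits, so
$$\dim\widetilde U-\dim G(\nu)=\dim U-\dim G(m).$$

(a) Here $\Lambda'$ has no loops, and $(m,m)=(\nu,\nu)$. By (L), if $U$ is dense in a component, then so is $\widetilde U$. Disjoint sets $U$ give disjoint sets $\widetilde U$, so the map on components is injective. It is surjective because the $\widetilde U$ cover $\mathscr S$ as $U$ runs over the components.

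(b) Take the one-element family $\{X\}$. By (2), $\dim\operatorname{Ext}^1(X,X)=2$, so $\Lambda'(m)$ is the variety of pairs of commuting nilpotent $m\times m$ matrices. The first matrix lies in one of finitely many conjugacy classes $O$. Its centralizer is a vector space of dimension $m^2-\dim O$ that contains a non-nilpotent element. So $\dim\Lambda'(m)<m^2$, and $\dim\widetilde U<\dim G(\nu)=\dim\Lambda(\nu)$. ∎

## 3. Stability

The category $\mathscr R_\theta$ is abelian and closed under extensions [Ki]. Its simple objects, the *stable* modules, are its nonzero objects for which $\theta<0$ on every proper nonzero submodule.

The $\theta$-maximizers of $T$ are the preimages of the subobjects of $T_\theta$ in $\mathscr R_\theta$. Thus
$$\operatorname{Pol}(T)_\theta=[T_\theta^{\min}]+\operatorname{conv}\{[X]:X\subseteq T_\theta,\ X\in\mathscr R_\theta\}.\tag{5}$$
If $\theta'$ is close enough to $\theta$, every $\theta'$-maximizer of $T$ is a $\theta$-maximizer. Hence
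$$T_{\theta'}=(T_\theta)_{\theta'},\tag{6}$$
and the right side can be computed using only subobjects in $\mathscr R_\theta$.

Let $\mathscr I_\theta$ be the class of $T$ with $T_\theta^{\min}=T$, and $\mathscr P_\theta$ the class with $T_\theta^{\max}=0$. The subquotients of $0\subseteq T_\theta^{\min}\subseteq T_\theta^{\max}\subseteq T$ lie in $\mathscr I_\theta,\mathscr R_\theta,\mathscr P_\theta$, in this order. These classes are open, since each is defined by forbidding submodules of certain dimension vectors. There is no nonzero map from an earlier class to a later one, as one sees by evaluating $\theta$ on the image. It follows that $T\mapsto T_\theta$ commutes with direct sums.

For non-isomorphic stable modules $S,S'$, Schur's lemma and (2) give
$$\dim\operatorname{Ext}^1(S,S)=2-([S],[S]),\qquad\dim\operatorname{Ext}^1(S,S')=-([S],[S']).\tag{7}$$
So $[S]$ is a root, and we call $S$ *real* or *imaginary* accordingly. By (7), a real stable module has no self-extensions and is determined by its dimension vector. An imaginary one has no extensions with any other stable module. Therefore
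$$\mathscr R_\theta=\mathscr R_\theta^{\rm re}\oplus\mathscr R_\theta^{\rm im},\qquad\mathscr R_\theta^{\rm im}=\bigoplus_{X\text{ imaginary stable}}\langle X\rangle,\tag{8}$$
with no $\operatorname{Hom}$ or $\operatorname{Ext}^1$ between different summands. Here $\mathscr R_\theta^{\rm re}$ consists of the iterated extensions of real stable modules, and $\langle X\rangle$ of those of $X$. We write $T_\theta=T_\theta^{\rm re}\oplus T_\theta^{\rm im}$.

**Lemma 3.1.** *The edges of $\operatorname{Pol}(T)$ are parallel to roots. The $\theta$-maximizers of $T$ depend only on the signs of $\theta$ on the elements of $\Delta$ of height at most $\dim T$.*

*Proof.* If $\operatorname{Pol}(T)_\theta$ is an edge, then by (5) it is parallel to the dimension vector of a stable submodule of $T_\theta$. For the second claim, note that a vertex of a polytope maximizes $\theta$ if and only if $\theta$ increases along no edge leaving it. ∎

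**Lemma 3.2.** *Fix $\nu$, and consider only modules of dimension vector at most $\nu$. Let $\mathscr C_1,\dots,\mathscr C_m$ be open classes of modules with $\operatorname{Hom}(\mathscr C_k,\mathscr C_l)=0$ for $k<l$. Suppose that each $T\in\Lambda(\nu)$ has a filtration $0=T_0\subseteq\dots\subseteq T_m=T$ with $T_k/T_{k-1}\in\mathscr C_k$.*

*Then the components $Z$ of $\Lambda(\nu)$ correspond bijectively to the tuples of components $(Z_1,\dots,Z_m)$ of total dimension vector $\nu$ such that $Z_k$ meets $\mathscr C_k$. If $T$ is general in $Z$, then $T_k/T_{k-1}$ is general in $Z_k$.*

*Proof.* The filtration is unique, because $\operatorname{Hom}(T_k,T/T'_k)=0$ for any two such filtrations.

Given a tuple, choose $G(\nu_k)$-stable dense open sets $U_k\subseteq Z_k\cap\mathscr C_k$, where $Z_k\subseteq\Lambda(\nu_k)$. Let $Y$ be the variety of block upper triangular module structures with diagonal blocks in the $U_k$.

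Build $Y$ one block column at a time. If $M$ is the module built so far and $M'\in U_k$, the new column ranges over the kernel of $\partial:A^1(M',M)\to A^2(M',M)$. This map is onto by (1), since $\operatorname{Hom}(M,M')=0$. So its kernels form a vector bundle of rank $[M']\cdot[M]-([M'],[M])$, where the dot is the standard scalar product. Hence $Y$ is irreducible, and by (L)
$$\dim Y=\sum_{k\le l}\nu_k\cdot\nu_l-\tfrac12(\nu,\nu).$$

By uniqueness of the filtration, the nonempty fibres of $G(\nu)\times Y\to\Lambda(\nu)$ are free orbits of the block upper triangular group. That group has dimension $\sum_{k\le l}\nu_k\cdot\nu_l$. So the image is irreducible and constructible of dimension $\dim\Lambda(\nu)$, and it contains a dense open subset of a component $Z$. Shrinking the $U_k$ does not change $Z$.

With $U_k=Z_k\cap\mathscr C_k$, the images cover $\Lambda(\nu)$, so every component arises. If each $U_k$ avoids all other components, distinct tuples have disjoint images, so they give distinct components. ∎

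For a class $\mathscr C$, let $\chi(\mathscr C)$ be the sum of $t^\nu$ over all components $Z\subseteq\Lambda(\nu)$ with general point in $\mathscr C$.

**Corollary 3.3.** $\chi(\mathscr R_\theta)=\prod_{\alpha\in\Phi_\theta^+}(1-t^\alpha)^{-m_\alpha}$.

*Proof.* By Lemma 3.2 and (KS),
$$\chi(\mathscr I_\theta)\,\chi(\mathscr R_\theta)\,\chi(\mathscr P_\theta)=\prod_{\alpha\in\Phi_+}(1-t^\alpha)^{-m_\alpha}.$$
The logarithms of the three factors involve only monomials $t^\nu$ with $\theta(\nu)>0$, $\theta(\nu)=0$ and $\theta(\nu)<0$ respectively. Take logarithms and keep the terms with $\theta(\nu)=0$. ∎

**Lemma 3.4.** *The dimension vectors of the real stable modules are exactly the elements of $\Sigma_\theta$.*

*Proof.* By Corollary 3.3, each $\beta\in\Phi_\theta^+$ is the dimension vector of some $M_\beta\in\mathscr R_\theta$. Its composition factors have dimension vectors in $\Phi_\theta^+$, so it is stable if $\beta\in\Sigma_\theta$.

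Conversely, let $S$ be real stable, and suppose $[S]$ is a sum of two or more elements of $\Phi_\theta^+$. One of them, $\beta$, satisfies $([S],\beta)>0$. By (2) there is a nonzero map between $S$ and $M_\beta$ in one direction. This is impossible, since $S$ is simple in $\mathscr R_\theta$ and $\dim M_\beta<\dim S$. ∎

So by (7), Proposition 2.1 and Corollary 2.2(a) apply to $\mathscr S=\mathscr R_\theta^{\rm re}$, and $\Lambda'$ is the preprojective algebra of the graph of $\Sigma_\theta$.

## 4. Proof of Theorem A

For a cone $F$, let $\mathfrak N_F(n)$ be the set of components of $\Lambda(n\delta)$ whose general point is an indecomposable object of $\mathscr R_F^{\rm im}$. Put $\mathfrak N_F=\bigcup_n\mathfrak N_F(n)$.

**Proposition 4.1.** *Under direct sum, the components with general point in $\mathscr R_F$ correspond bijectively to pairs consisting of a component with general point in $\mathscr R_F^{\rm re}$ and a finite multiset in $\mathfrak N_F$. Moreover,*
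$$|\mathfrak N_F(n)|=\dim F\qquad\text{for all }n\ge1.$$

*Proof.* Let $Z,Z'\in\mathfrak N_F$, possibly equal. Fix a general $T\in Z$. By (8) it lies in a single block $\langle X\rangle$. By Corollary 2.2(b), a general $T'\in Z'$ lies in a different block, so $\operatorname{Ext}^1(T,T')=0$. There are also no extensions between $\mathscr R_F^{\rm re}$ and $\mathscr R_F^{\rm im}$. The first assertion now follows from (CS), and it gives
$$\chi(\mathscr R_F)=\chi(\mathscr R_F^{\rm re})\prod_{n\ge1}(1-t^{n\delta})^{-|\mathfrak N_F(n)|}.$$

Let $R$ be the product of $(1-t^\beta)^{-1}$ over the positive real roots $\beta$ that vanish on $F$. Corollary 3.3 gives
$$\chi(\mathscr R_F)=R\prod_{n\ge1}(1-t^{n\delta})^{-r}.$$
Corollary 2.2(a), together with (KS) for the graph of $\Sigma_\theta$ described in §1.2, gives
$$\chi(\mathscr R_F^{\rm re})=R\prod_{n\ge1}(1-t^{n\delta})^{-(r-\dim F)}.$$
Compare the exponents. ∎

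**Proof of (a).** An imaginary stable module stays stable when $\theta$ moves slightly inside $\mathfrak t$. So for cones $D$ and $F$,
$$D\subseteq\overline F\quad\Longrightarrow\quad\mathscr R_D^{\rm im}\subseteq\mathscr R_F^{\rm im}\ \text{ and }\ \mathfrak N_D(n)\subseteq\mathfrak N_F(n).\tag{9}$$
In particular, the objects of $\mathscr R_\gamma^{\rm im}$ are $\gamma$-cores. Conversely, a $\gamma$-core has no real $\gamma$-stable submodule $S$, because $\theta(S)>0$ for some $\theta\in\mathfrak t$ arbitrarily near $\gamma$. So the $\gamma$-cores are exactly the objects of $\mathscr R_\gamma^{\rm im}$. Part (a) is now Proposition 4.1 for the ray through $\gamma$.

**Proof of (b).** No real root vanishes on $C$, so $\mathscr R_C=\mathscr R_C^{\rm im}$. The set in question is therefore $\mathfrak N_C(n)$, which has $r$ elements. By (9) it contains $I(\gamma,n)$ for each $\gamma\in\Gamma_C$. It remains to show that these are distinct, and we may assume $r\ge2$.

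Let $F_1\ne F_2$ be walls of $C$, and let $D$ be the cone with $\overline D=\overline{F_1}\cap\overline{F_2}$. We claim that
$$\mathscr R_{F_1}^{\rm im}\cap\mathscr R_{F_2}^{\rm im}\subseteq\mathscr R_D^{\rm im}.\tag{10}$$

The left side lies in $\mathscr R_D$, since semistability is a closed condition on $\theta$. If (10) fails, some module $M$ on the left has a real $D$-stable submodule and a real $D$-stable quotient. Let $\beta,\beta'\in\Sigma_D$ be their dimension vectors. Neither vanishes on $F_i$, for otherwise $M$ would have a subobject or quotient in $\mathscr R_{F_i}$ of real dimension vector. Semistability then gives $\beta<0<\beta'$ on $F_1$.

The spherical roots vanishing on $D$ form a system of type $A_1\times A_1$ or $A_2$. In the first case each of them vanishes on $F_1$ or $F_2$, a contradiction. In the second case only one pair of opposite roots vanishes on neither, so $(\beta,\beta')=-2$. This is impossible, because $\Sigma_D$ has type $\widetilde A_2$. This proves (10).

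By (10), the sets $\mathfrak N_{F_1}(n)$ and $\mathfrak N_{F_2}(n)$ have at most $r-2$ common elements, so they differ. Thus, as $F$ runs over the $r$ walls of $C$, the sets $\mathfrak N_F(n)$ are the $r$ different subsets of size $r-1$ in $\mathfrak N_C(n)$.

By (9), $I(\gamma,n)$ lies in the $r-1$ of these sets with $\gamma\in\overline F$. It is therefore the element missing from the set attached to the wall opposite to $\gamma$. So the $I(\gamma,n)$ are distinct, which proves (b).

Comparing cardinalities, we also obtain for every cone $F$
$$\mathfrak N_F(n)=\{I(\gamma,n):\gamma\in\Gamma_F\}.$$

**Proof of (c).** Let $T$ be general in $\Lambda_b$, let $F$ be any cone, and let $\gamma\in\Gamma_F$. By Lemma 3.2 and (CS), the indecomposable summands of $T_F$ are general points of components. Being a $\gamma$-core is an open condition. So by (a), the summands in the components $I(\gamma,n)$ are exactly those that are $\gamma$-cores.

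By (6) and (9),
$$T_F\cong(T_\gamma^{\rm re})_F\oplus T_\gamma^{\rm im}.$$
The first term is a subquotient of $T_\gamma^{\rm re}$ in $\mathscr R_\gamma$, so none of its indecomposable summands is a $\gamma$-core. Hence $\lambda_\gamma$ lists the dimension vectors of the indecomposable summands of $T_\gamma^{\rm im}$. This description does not involve $C$. ∎

The proof also shows that, for general $T$ and every cone $F$,
$$T_F^{\rm im}\cong\bigoplus_{\gamma\in\Gamma_F}T_\gamma^{\rm im},\qquad[T_\gamma^{\rm im}]=|\lambda_\gamma|\,\delta.\tag{11}$$

## 5. The 2-faces

By Lemma 3.1, (5) and (11), $\widetilde{\operatorname{Pol}}(b)$ is a decorated polytope. We show that it lies in $\mathcal{MV}$.

Fix $\theta$ of rank two, and let $T$ be general in $\Lambda_b$. By Lemma 3.2, (CS) and Corollary 2.2(a),
$$T_\theta\cong\mathscr H(V)\oplus T_\theta^{\rm im},$$
where $V$ is a general point of a component for the graph of $\Sigma_\theta$. Subobjects in $\mathscr R_\theta$ split according to (8). So (5) gives
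$$\operatorname{Pol}(T)_\theta=[T_\theta^{\min}]+\iota\bigl(\operatorname{Pol}(V)\bigr)+\bigl[\,0,\,[T_\theta^{\rm im}]\,\bigr].\tag{12}$$

**Type $A_2$.** Here $\theta(\delta)\ne0$, so $T_\theta^{\rm im}=0$. The algebra $\Lambda'$ has four indecomposable modules: the simples $K_0,K_1$, and modules $M_0,M_1$ of length two with socles $K_0,K_1$. Write
$$V=K_0^{\oplus c_0}\oplus K_1^{\oplus c_1}\oplus M_0^{\oplus d_0}\oplus M_1^{\oplus d_1}.$$
Since $\operatorname{Ext}^1(K_0,K_1)\ne0$, (CS) forces $\min(c_0,c_1)=0$. The polygon $\operatorname{Pol}(V)$ is the Minkowski sum of the polygons of the summands. Thus $a_1=c_0+d_0$, $a_3=c_1+d_0$ and $a_2'=d_0=\min(a_1,a_3)$.

**Type $\widetilde A_1$.** Use the notation of §1.4. By (11) and (12), the shortened face is a translate of $\iota(\operatorname{Pol}(V))$. It remains to compare the partitions.

The two chamber coweights of $\widetilde A_1$ are $\gamma'\iota$ and $\gamma''\iota$. For $\theta'\in C'$, the form $\theta'\iota$ is a positive multiple of $\gamma'\iota$. So (6) and (9) give
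$$T_{C'}\cong\mathscr H(V_{\gamma'\iota})\oplus T_F^{\rm im}.$$
On the other hand, (11) gives $T_{C'}\cong T_{\gamma'}^{\rm im}\oplus T_F^{\rm im}$. By the Krull–Schmidt theorem, $\mathscr H(V_{\gamma'\iota})\cong T_{\gamma'}^{\rm im}$.

The functor $\mathscr H$ preserves indecomposability, and $\iota$ sends the null root to $\delta$. Hence the partition of $V$ at $\gamma'\iota$ is $\lambda_{\gamma'}$. The same argument applies to $\gamma''$. Therefore $\widetilde{\operatorname{Pol}}(b)\in\mathcal{MV}$.

## 6. Lusztig data and the proof of Theorem B

A *convex order* is a total preorder on $\Phi_+$ with two properties. Its only nontrivial equivalence class is the set of imaginary roots, and $\alpha+\beta$ lies between $\alpha$ and $\beta$ whenever all three are positive roots.

**Lemma 6.1.** *Let $\beta_1\succ\dots\succ\beta_m$ be elements of $\Delta$. There are forms $\theta_1,\dots,\theta_m$ of rank one such that $\theta_k(\beta_l)$ has the sign of $k-l$.*

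*Proof.* Split $\Phi_+=U\sqcup U'$ so that each element of $U$ is strictly greater than each element of $U'$. We claim there is no relation $\sum\alpha_i=\sum\alpha'_j\neq0$ with $\alpha_i\in U$ and $\alpha_j'\in U'$. Suppose there is, and take one with the fewest terms.

If $(\alpha_i,\alpha_k)<0$, then $\alpha_i+\alpha_k$ is a root in $U$, which shortens the relation. If $(\alpha_i,\alpha_j')>0$, then $\alpha_i-\alpha_j'$ is a root, which by symmetry we may take to be positive. It lies in $U$, since otherwise $\alpha_i\in U'$, and again the relation shortens.

So neither case occurs, and
$$(\alpha_i,\alpha_i)\le\bigl(\alpha_i,\textstyle\sum\alpha_k\bigr)=\bigl(\alpha_i,\sum\alpha_j'\bigr)\le0 .$$
Thus all $\alpha_i$ are imaginary, and likewise all $\alpha'_j$. But the imaginary roots all lie in the same part. This proves the claim.

By separation of rational polyhedral cones, for each $0\le k\le m$ there is a form $\zeta_k$ that is positive on $\beta_1,\dots,\beta_k$ and negative on the other $\beta_l$. Take a positive combination of $\zeta_{k-1}$ and $\zeta_k$ that vanishes on $\beta_k$. Perturb it inside $\beta_k^\perp$ to get $\theta_k$ of rank one. ∎

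Let $P$ be a decorated polytope. Apply the lemma to a finite subset of $\Delta$ that contains $\delta$, the edge directions of $P$, and a lift of each element of $\Phi^s$. The face $P_{\theta_k}$ is a translate of $[0,n_{\beta_k}\beta_k]$ for some $n_{\beta_k}\in\mathbb N$. Put $n_\beta=0$ for all other $\beta\in\Delta$. The form attached to $\delta$ lies in a chamber $C$ that depends only on the order.

The *Lusztig datum* of $P$ is
$$L_\prec(P)=\bigl((n_\beta)_{\beta\in\Phi_+^{\rm re}},\ (\lambda_\gamma)_{\gamma\in\Gamma_C}\bigr)\in\mathbb N^{(\Phi_+^{\rm re})}\times\mathcal P^{\Gamma_C},$$
where $\mathcal P$ is the set of partitions. It is independent of the choices, because $P_\theta$ depends only on the signs of $\theta$ on the edge directions.

**Theorem C** ([BKT, Theorem 1.5]). *For every convex order, $L_\prec\circ\widetilde{\operatorname{Pol}}$ is a bijection from $B(-\infty)$ onto $\mathbb N^{(\Phi_+^{\rm re})}\times\mathcal P^{\Gamma_C}$.*

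*Proof.* Fix $\nu$, and include among the $\beta_k$ all elements of $\Delta$ of height at most $\operatorname{ht}\nu$. Let $[T]\le\nu$.

For small $\epsilon>0$, the forms $\theta_k+\epsilon\operatorname{ht}$ and $\theta_{k+1}-\epsilon\operatorname{ht}$ have the same signs on all the $\beta_l$. Their unique maximizers are $T_{\theta_k}^{\max}$ and $T_{\theta_{k+1}}^{\min}$, so these coincide by Lemma 3.1. Comparing with $-\operatorname{ht}$ and $\operatorname{ht}$ in the same way gives $T_{\theta_1}^{\min}=0$ and $T_{\theta_m}^{\max}=T$. So $T$ has a filtration with subquotients $T_{\theta_1},\dots,T_{\theta_m}$.

If $T\in\mathscr R_{\theta_k}$ and $l>k$, this shows that $T_{\theta_l}^{\min}=T$. Hence $\operatorname{Hom}(T,\mathscr R_{\theta_l})=0$. Lemma 3.2 therefore identifies the components of $\Lambda(\nu)$ with the tuples $(Z_k)$ of total dimension vector $\nu$ such that $Z_k$ meets $\mathscr R_{\theta_k}$.

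If $\beta_k$ is real, Corollary 3.3 gives exactly one $Z_k$ for each dimension vector $n\beta_k$. If $\beta_k=\delta$, Proposition 4.1 and Theorem A(b) parametrize the $Z_k$ by $\mathcal P^{\Gamma_C}$. By (5), these parameters are the entries of the Lusztig datum. ∎

For $\eta\in(\mathbb RI)^*$ and $\beta\in\Delta$, put
$$\eta^\beta=\eta-\frac{\eta(\beta)}{\operatorname{ht}\beta}\operatorname{ht}.$$
Call $\eta$ *generic* if every $\eta^\beta$ has rank one. This excludes countably many hyperplanes. For generic $\eta$, comparing the slopes $\eta(\beta)/\operatorname{ht}\beta$ defines a convex order, and the forms $\eta^\beta$ can serve as the $\theta_k$. Write $L_\eta$ for the resulting Lusztig datum.

**Proposition 6.2.** *For generic $\eta$, the map $L_\eta$ is injective on $\mathcal{MV}$.*

*Proof.* First, in rank two an MV polygon is determined by the data on either of its two sides. This is clear in type $A_1\times A_1$, and it is Theorem C in type $\widetilde A_1$. In type $A_2$, closing up the hexagon gives $a_1+a_2=a_2'+a_3'$ and $a_2+a_3=a_1'+a_2'$. So the relation $a_2'=\min(a_1,a_3)$ is equivalent to $a_2=\min(a_1',a_3')$, and each side determines the other.

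Now let $P,P'\in\mathcal{MV}$ satisfy $L_\eta(P)=L_\eta(P')$. The forms $\zeta$ for which some $\zeta^\beta$ has rank at least $3$ lie in countably many subspaces $\Xi$ of codimension $2$. Let $\eta'$ be generic and outside all the hyperplanes $\mathbb R\eta+\Xi$. Such $\eta'$ are dense. The segment $[\eta,\eta']$ avoids every $\Xi$, and its generic points are dense in it.

*Claim.* Each point $\zeta_0$ of the segment has a neighbourhood in which the equality $L_\zeta(P)=L_\zeta(P')$ holds either for all generic $\zeta$ or for none.

Only finitely many $\beta$ matter, namely $\delta$ and the edge directions of $P$ and $P'$. Group the entries of $L_\zeta$ according to the form $\theta=\zeta_0^\beta$, counting the partitions as the entry at $\delta$. For $\zeta$ near $\zeta_0$ we have $P_{\zeta^\beta}=(P_\theta)_{\zeta^\beta}$, and likewise for $P'$. There are two cases.

- If $\theta$ has rank one, its entry does not depend on $\zeta$.
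- If $\theta$ has rank two, its entries are the data on one side of the MV polygon attached to $P_\theta$, together with $(\lambda_\gamma)_{\gamma\in\Gamma_F}$ if $\theta$ lies in a wall $F$. The side is the one that begins with whichever of $\beta_0,\beta_1$ has larger $\zeta$-slope, so it is the same for $P$ and $P'$. By the first paragraph, these entries agree for $P$ and $P'$ on one side if and only if they agree on the other.

This proves the claim. Since the segment is connected, $L_{\eta'}(P)=L_{\eta'}(P')$.

As $c$ decreases from $+\infty$, the faces $P_{\eta'-c\operatorname{ht}}$ trace a path that starts at $0$ and has the edges $n_\beta\beta$ in order of decreasing slope. Here the $n_\beta$ are read from $L_{\eta'}(P)$, with $n_\delta=\sum_{\gamma\in\Gamma_C}|\lambda_\gamma|$. Stopping at $c=0$ gives
$$\max_P\eta'=\sum_{\beta\in\Delta}n_\beta\max(\eta'(\beta),0).$$
So the support functions of $P$ and $P'$ agree on a dense set, and the two polytopes are equal. Finally, $\eta'$ can be chosen so that $(\eta')^\delta$ lies in any given chamber. So all the partitions agree as well. ∎

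**Proof of Theorem B.** By §5, $\widetilde{\operatorname{Pol}}$ maps $B(-\infty)$ into $\mathcal{MV}$. Fix a generic $\eta$. The composite $L_\eta\circ\widetilde{\operatorname{Pol}}$ is bijective by Theorem C, and $L_\eta$ is injective on $\mathcal{MV}$ by Proposition 6.2. Hence $\widetilde{\operatorname{Pol}}$ is bijective. ∎
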